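\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Disappearance and Re-emergence of the Giant Cluster\\
in Growing Networks with Aging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rigorously a network that gains one node and one link per time
step, the ends of the link being chosen with weight
$(1+\text{degree})\,e^{-\alpha\cdot\text{age}}$. Simulations of this model
were interpreted as showing a giant cluster that appears at a first-order
critical point $\alpha_c\approx5.57$. We prove that there is no such point:
for every fixed $\alpha>0$, the largest cluster among $N$ nodes has size of
order $\ln N$. A giant cluster exists only at the two ends of the $\alpha$
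axis. It holds a fraction $(3-\sqrt3)/2$ of the nodes for
$1/N\ll\alpha\le c/\ln N$, disappears at $\alpha$ of order $1/\ln N$, and
returns as a quasi-linear chain at $\alpha=\frac13\ln N+O(1)$, where we
obtain the exact scaling function.
\end{abstract}

\section{INTRODUCTION}

Whether a large network holds together or falls into small pieces is one of
the first questions asked of any model of a technological, biological or
social system \cite{AB,DGM}. For static random graphs the answer goes back to
Erd\H os and R\'enyi \cite{ER}, and for graphs with prescribed degrees it can
be read off the degree distribution \cite{MR}. Growth changes the picture.
When nodes arrive over time and links are placed among the nodes already
present, the giant cluster is born in a transition of infinite order, both
for uniform \cite{CHKNS,Durrett,BJR} and for preferential attachment
\cite{DMS}. In many real networks, nodes also lose their appeal as they get
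older. The effect of such aging on degrees and distances has mostly been
studied in models where each node attaches to older ones on arrival
\cite{DM,Zhu,DKM,OS,Angel}. Crokidakis and Argollo de Menezes \cite{CM}
instead added exponential aging, at rate $\alpha$, to the model of
\cite{DMS}, in which a new node may remain isolated. From simulations with up
to $15000$ nodes they concluded that there is no giant cluster at small
$\alpha$, and that one emerges at a first-order critical point
$\alpha_c=5.568(2)$ in the class of one-dimensional percolation. To our
knowledge, theirs is the only study of the clusters of this model.

Here we determine its phase diagram, allowing $\alpha$ to depend on the
network size. The one-dimensional picture of \cite{CM} is correct for strong
aging, but it describes a crossover that moves to infinity as
$\frac13\ln N$, and there is no critical point at finite $\alpha$. For weak
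aging there is a second giant cluster, whose size we compute exactly. Several
of our tools are borrowed. Cut points are classical in one-dimensional
long-range percolation \cite{Schulman,BB}, and joining large clusters block
by block is the usual approach to spread-out percolation
\cite{Penrose,BJRspread}. The relation between the numbers of loops and of
clusters is used in \cite{DMS}, and we control the total weight by the
differential equation method \cite{Wormald}. The percolation results just
cited rest on independence of the links, which fails here, so we prove the
estimates we need directly.

\section{THE MODEL}

The network $G_2$ consists of nodes $1$ and $2$ and a link between them,
regarded as made at step $2$. At step $t\ge3$ node $t$ is added, and each
node $i\le t$ is given the weight
\[
 w_i(t)=(1+k_i)\,q^{\,t-i},\qquad q=e^{-\alpha},
\]
where $k_i$ is its degree before the step. Call a pair of distinct,
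nonadjacent nodes \emph{free}. One link is then made. It joins the free pair
$\{i,j\}$ with probability $w_i(t)w_j(t)/Z_t$, where $Z_t$ is the sum of these
products over all free pairs. The result is $G_t$. This is the model of
\cite{CM}, with the parameters used there. We let the process run forever and
write $S_N$ for the size of the largest cluster of $G_N$.

Put $w_t(A)=\sum_{i\in A}w_i(t)$ and $W_t=w_t([1,t])$. The weight of a fixed
set shrinks by at most a factor $q$ per step. The \emph{clusters at step $t$}
are those present just before the link is drawn, including the new node. Two
distinct clusters $A,B$ are joined with probability $w_t(A)w_t(B)/Z_t$.
``With high probability'' (whp) refers to $N\to\infty$, and $c,C$ are positive
constants that may change from line to line.

\begin{theorem}\label{thm:fixed}
For every fixed $\alpha>0$ there are $0<\xi_-(\alpha)\le\xi_+(\alpha)<\infty$
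such that whp
\[
 \xi_-(\alpha)\ln N\le S_N\le\xi_+(\alpha)\ln N .
\]
They can be chosen so that $\xi_\pm(\alpha)\sim e^{3\alpha}/6$ as
$\alpha\to\infty$, and $e^{c/\alpha}\le\xi_\pm(\alpha)\le e^{C/\alpha}$ for
small $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:phase}
There are constants $0<c_-<c_+$ such that the following holds for every
sequence $\alpha=\alpha(N)\ge0$.
\begin{itemize}
\item[(a)] If $\alpha N$ is bounded, then $S_N\ge\varepsilon N$ whp for some
$\varepsilon>0$.
\item[(b)] If $\alpha N\to\infty$ and $\alpha\ln N\le c_-$, then
\[
 \frac{S_N}{N}\to\frac{3-\sqrt3}{2}=0.6339\ldots
\]
and all other clusters have size $o(N)$, in probability. The number of
clusters of size $s$, divided by $N$, converges in probability to
\begin{equation}\label{eq:ns}
 n(s)=\frac{(3s-3)!}{s!\,(2s-1)!}\;\frac{2^{s-1}}{3^{3s-2}} .
\end{equation}
\item[(c)] If $\alpha\ln N\ge c_+$ and $Ne^{-3\alpha}\to\infty$, then
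$S_N/N\to0$ in probability. If also $\alpha\to\infty$, then
$S_N\sim\frac16e^{3\alpha}\ln(Ne^{-3\alpha})$ in probability.
\item[(d)] If $6Ne^{-3\alpha}\to\lambda\in[0,\infty)$, then whp the clusters
are intervals of consecutive nodes. The boundaries between them, divided by
$N$, converge in law to a Poisson process of rate $\lambda$ on $[0,1]$. In
particular $\PP(S_N=N)\to e^{-\lambda}$, and for $0<x<1$
\begin{equation}\label{eq:scaling}
 \PP(S_N\le xN)\to1+\sum_{1\le j<1/x}\frac{(-1)^j}{j!}\,e^{-j\lambda x}
 \bigl[\lambda(1-jx)\bigr]^{j-1}\bigl[\lambda(1-jx)+j\bigr].
\end{equation}
\end{itemize}
\end{theorem}

\paragraph{The largest cluster at bounded $\alpha$.}
We begin with bounds that hold for every possible history of the network. Let
$L=\lceil1/\alpha\rceil$ be the memory length.

\begin{lemma}\label{lem:basic}
Let $0<\alpha\le\alpha_1$, $m,t\ge3$ and $y\ge1$. Then
\[
 W_t\le\frac3{1-q}\le6L,\qquad w_{m+y}([1,m])\le8Le^{-\alpha y/2},\qquad
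 Z_t\ge cL^2\quad(t\ge L),
\]
where $c$ depends only on $\alpha_1$. For $t>m$, the last bound remains true
if we omit all pairs with exactly one node in $[1,m]$.
\end{lemma}

\begin{proof}
The first bound follows by induction from $W_{t+1}\le1+q(W_t+2)$. The second
follows from $w_{m+y}([1,m])\le q^y(W_m+2y)$.

For the third, suppose first that $L\ge20$. The $L$ youngest nodes have
weights at least $e^{-1}$ and span fewer than $L$ links. At least half of them
lie on the same side of $m$, and these contain at least $L^2/16$ free pairs.
If $L<20$, it suffices to find one pair of weight at least $q^5$. The pair
$\{t-1,t\}$ serves unless it is omitted, that is, unless $t=m+1$. In that case
the nodes $m-2,m-1,m$ span at most two links, so they contain a suitable pair.
\end{proof}

Call $m$ a \emph{cut} if no link ever joins $[1,m]$ to $(m,\infty)$. No
cluster has nodes on both sides of a cut. Being a cut depends on the whole
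future, so we look for cuts by repeated trials. A trial that starts after step
$t$ waits until a stopping time $t+X$. It then nominates a position in
$[t,t+X]$ that no link has yet crossed. Let $t+X+D$ be the first step whose
link crosses this position, with $D=\infty$ if it is a cut.

\begin{lemma}\label{lem:trial}
Let $\theta>0$. Suppose that, for all $t\ge t_0$, we have
$\EE e^{\theta X}\le A$ given any history up to $t$, and
$\EE[e^{\theta D};D<\infty]\le f$ given any history up to $t+X$, where $Af<1$.
Then
\[
 \PP\bigl(S_N>t_0+\lceil1/\theta\rceil+x\bigr)
 \le(N\theta+1)\,\frac{A}{1-Af}\,e^{-\theta x}.
\]
\end{lemma}

\begin{proof}
Start at $t$, and begin a new trial whenever one fails. Since $f<1$, some
trial succeeds almost surely, at a cut $m\ge t$. Summing over the number $j$
of failures gives $\EE e^{\theta(m-t)}\le\sum_{j\ge0}A^{j+1}f^j=A/(1-Af)$.
Apply Markov's inequality, and take a union bound over starting points
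$t\in[t_0,N]$ spaced $\lceil1/\theta\rceil$ apart.
\end{proof}

For $\alpha\le\alpha_1$ take $t_0=L+3$ and $X=0$, and nominate $t$ itself. At
step $t+y$, by Lemma~\ref{lem:basic}, the total weight of crossing pairs is at
most $Ce^{-\alpha y/2}$ times that of the other free pairs. The link therefore
fails to cross with probability at least $\exp(-Ce^{-\alpha y/2})$. Hence
\[
 \PP(D=\infty)\ge p:=e^{-CL},\qquad\PP(D=y)\le Ce^{-\alpha y/2}.
\]
For $\theta\le\alpha/4$ this gives
$\EE[e^{\theta D};D<\infty]\le1-p+C\theta L^2$. With $\theta=e^{-C'L}$ and $C'$
large, we may take $A=1$ and $f=1-p/2$. Choosing
$x=\theta^{-1}\ln(4N^2/p)$ in Lemma~\ref{lem:trial}, we obtain
\begin{equation}\label{eq:upper}
 \PP\bigl(S_N>e^{C/\alpha}\ln N\bigr)\le1/N
 \qquad(0<\alpha\le\alpha_1,\ N\ge3),
\end{equation}
with $C$ depending only on $\alpha_1$.

Call step $t$ \emph{regular} if its link is $\{t-1,t\}$. Given any history,
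this has probability at least $2q/W_t^2\ge2q(1-q)^2/9$. For fixed $\alpha>0$
there is thus whp a run of $c(\alpha)\ln N$ regular steps, which forms a path.
Together with \eqref{eq:upper}, this proves the first assertion of
Theorem~\ref{thm:fixed}.

\paragraph{Strong aging and the finite-size shift.}
Now let $q$ be small. A node of age $a$ has degree at most $a$, and
$Z_t\ge q$. So a pair with ages $a<b$ is chosen with probability at most
\begin{equation}\label{eq:pair}
 (1+a)(1+b)\,q^{a+b-1}.
\end{equation}
In particular, given any history up to $t$,
\begin{equation}\label{eq:back}
 \PP(\text{the link of step $t+y$ touches }[1,t-1])\le Cyq^y\qquad(y\ge1).
\end{equation}
Call step $t$ a \emph{skip} if its link is $\{t-2,t\}$, and \emph{internal} if
its link avoids node $t$. A \emph{block} is a run of
$\ell=\lceil q^{-2}\rceil$ consecutive steps.

\begin{lemma}\label{lem:block}
Given any history before it, a block contains exactly one internal step with
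probability $6q+O(q^2)$, and more than one with probability $O(q^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, a step is not regular with probability $O(q)$, and is
neither regular nor a skip with probability $O(q^2)$. It is internal with
probability $O(q^2)$. This improves to $O(q^3)$ after a regular step, since
the pair with ages $1,2$ is then not free.

Condition on the history up to $t-4\ge2$, and consider steps $t-3,t-2,t-1$.
\begin{itemize}
\item With probability $1-O(q)$ all three are regular. Then $Z_t=2q+O(q^2)$,
and the free pair $\{t-3,t-1\}$ has weight $3q^3\cdot2q$. Step $t$ is internal
with probability $3q^3+O(q^4)$.
\item With probability $\frac32q+O(q^2)$ they are regular, regular, skip,
because the skip competes with weight $3q^2$ against $2q$. Then
$Z_t=2q+O(q^2)$, and the pair $\{t-2,t-1\}$ is free, with weight
$2q^2\cdot2q$. Step $t$ is internal with probability $2q^2+O(q^3)$.
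\item The remaining cases in which step $t-1$ is regular contribute
$O(q)\,O(q^3)$ to the probability that step $t$ is internal. All others
contribute $O(q^2)\,O(q^2)$.
\end{itemize}
Thus step $t$ is internal with conditional probability $6q^3+O(q^4)$.

Let $U$ count the internal steps of the block. Its first three steps
contribute $O(q^2)$ to $\EE U$, so $\EE U=6q+O(q^2)$. Conditioning on the
earlier of two internal steps gives
$\EE\binom U2\le\EE U\cdot O(q^2+\ell q^3)=O(q^2)$. The lemma follows.
\end{proof}

We claim that for each $\varepsilon>0$ there is an $\alpha_\varepsilon$ such
that, if $\alpha\ge\alpha_\varepsilon$ and $Nq^3\to\infty$, then whp
\begin{equation}\label{eq:sharp}
 (1-\varepsilon)\frac{\ln(Nq^3)}{6q^3}\le S_N\le
 (1+\varepsilon)\frac{\ln(Nq^3)}{6q^3}.
\end{equation}

For the upper bound, let a trial wait for the next internal step $u$ and
nominate $u-1$. Node $u$ is then isolated, so this position has not been
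crossed. Take $\theta=6(1-\delta)q^3$ with $\delta>0$ small. By
Lemma~\ref{lem:block}, $X/\ell$ is dominated by a geometric variable with
success probability $6q-Cq^2$. So $A=2/\delta$ is admissible for small $q$. By
\eqref{eq:back}, $f=O(q)$ is admissible. Lemma~\ref{lem:trial} with
$x=(1+\delta)\theta^{-1}\ln(Nq^3)$ gives the bound, with failure probability
$O_\delta((Nq^3)^{-\delta})$.

For the lower bound, put $J=\lceil(1-\varepsilon)\ln(Nq^3)/(6q)\rceil$. Call a
stretch $(t,t+J\ell]$ successful if it has no internal step and none of its
links touches $[1,t-1]$. Each of its nodes is then linked to an earlier node
of $[t,t+J\ell]$, so they all lie in one cluster. By Lemma~\ref{lem:block} and
\eqref{eq:back}, given any past, success has probability at least
\[
 \tfrac12(1-6q-Cq^2)^J\ge c\,(Nq^3)^{-1+\varepsilon/2}
\]
for small $q$. There are at least $cNq^3/\ln(Nq^3)$ disjoint stretches, so whp
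one succeeds. This proves \eqref{eq:sharp}.

Equation~\eqref{eq:sharp} gives $\xi_\pm\sim e^{3\alpha}/6$. To obtain
Theorem~\ref{thm:phase}(c), use \eqref{eq:sharp} for
$\alpha\ge\alpha_1:=\alpha_{1/2}$ and \eqref{eq:upper} for smaller $\alpha$.
With $c_+\ge2C$, the latter gives $S_N\le\sqrt N\ln N$ whp.

\begin{proof}[Proof of Theorem~\ref{thm:phase}(d)]
Here $q\to0$. Cover the steps up to $N$ by consecutive blocks. By
Lemma~\ref{lem:block}, their numbers of internal steps can be coupled with
independent Bernoulli$(6q)$ variables, with total error probability
$O(q^2(N/\ell+1))=o(1)$. If $\lambda=0$, there is whp no internal step. If
$\lambda>0$, then $\ell=o(N)$, and the internal steps divided by $N$ converge
to a Poisson process of rate $\lambda$.

The expected number of internal steps is bounded. By \eqref{eq:back}, for each
internal step $u$ the position $u-1$ is a cut with probability $1-O(q)$. So
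whp all these positions are cuts. Every other node, apart from node $1$, is
linked on arrival to an earlier node, and this link crosses no cut. The
clusters are therefore exactly the intervals between these positions.

Given $k$ uniform points in $[0,1]$, all $k+1$ spacings are at most $x$ with
probability $\sum_{0\le j<1/x}(-1)^j\binom{k+1}{j}(1-jx)^k$, by
inclusion--exclusion. Writing $\binom{k+1}{j}=\binom kj+\binom k{j-1}$ and
averaging over a Poisson$(\lambda)$ number $k$ gives \eqref{eq:scaling}.
\end{proof}

In \cite{CM} the critical point is located by the maximum of the variance of
$S_N$. By parts (c) and (d), in the range $\alpha\ge c_+/\ln N$ this variance
is of order $N^2$ when $\alpha-\frac13\ln N$ is bounded, and is $o(N^2)$ when
$|\alpha-\frac13\ln N|\to\infty$. The maximum in this range thus lies at
\[
 \alpha_c(N)=\tfrac13\ln N+O(1),
\]
and the peak does not become narrower as $N$ grows.

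\paragraph{Weak aging.}
Now let $\alpha$ be small, so that $1\le\alpha L\le2$ and
Lemma~\ref{lem:basic} holds with absolute constants. There are as many links
as nodes, yet many nodes stay isolated, so many links must close loops. This
is possible only if some cluster carries a positive fraction of the weight.
The next lemma makes this precise.

\begin{lemma}\label{lem:heavy}
There are an integer $M$ and constants $\eta,c>0$ such that the following
holds for small $\alpha$, with $T=ML$. Given any history up to $t\ge L$, with
probability at least $1-e^{-cL}$ some cluster of $G_{t+T}$ has weight at least
$\eta L$ at step $t+T+1$.
\end{lemma}

\begin{proof}
Consider the window $(t,t+T]$. Let $I$ be the number of its nodes that are
isolated in $G_{t+T}$, and $R$ the number of its steps whose link touches
$[1,t]$. The other $T-R$ links form a graph on $T$ nodes with at least $I$
components. So at least $I-R$ steps of the window close a loop.

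By Lemma~\ref{lem:basic}, the conditional probabilities of the events counted
by $R$ sum to at most $C_1L$, with $C_1$ independent of $M$.

An isolated node of age $a$ receives a link with probability at most
$p_a=C_2\alpha q^a\le\frac12$. Put $\varphi(a)=\prod_{b>a}(1-p_b)$, so that
$\varphi(-1)\ge\beta$ for an absolute constant $\beta>0$. Let $\Phi_u$ be the
sum of $\varphi(u-i)$ over the nodes $i\in(t,u]$ that are isolated in $G_u$.
Since $(1-p_a)\varphi(a)=\varphi(a-1)$, each increment of $\Phi$ has
conditional mean at least $\beta$. The increments lie in $[-2,1]$, and
$I\ge\Phi_{t+T}$.

Call a step \emph{light} if all clusters at that step have weight below
$\delta L$. A light step $u$ closes a loop with probability at most
\begin{equation}\label{eq:loop}
 \sum_{\text{clusters }A}\frac{w_u(A)^2}{2Z_u}
 \le\frac{\delta L\,W_u}{2Z_u}\le C_3\delta .
\end{equation}
Choose $\delta=\beta/(8C_3)$ and $M\ge8C_1/\beta$. By Azuma's inequality,
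except with probability $e^{-cL}$, we have $I\ge7\beta T/8$ and
$R\le\beta T/4$, and at most $\beta T/4$ light steps close a loop. As
$I-R>\beta T/4$, some step is not light. A cluster of weight at least
$\delta L$ at that step has weight at least $q^T\delta L\ge e^{-2M}\delta L$
at step $t+T+1$.
\end{proof}

Put $t_r=rT$. Let $D_r$ be a cluster of $G_{t_r}$ of greatest weight at step
$t_r+1$, with ties broken by a fixed rule. Call $r$ \emph{heavy} if this
weight is at least $\eta L$. For $r\ge3$, let $E_r$ be the event that
\begin{itemize}
\item $r$ is heavy, and
\item if $r-2$ and $r-1$ are heavy, then $D_{r-2}$ and $D_{r-1}$ lie in one
cluster of $G_{t_r}$.
\end{itemize}
If $r-2$ and $r-1$ are heavy, both sets have weight at least $\eta'L$
throughout $(t_{r-1},t_r]$, where $\eta'=e^{-4M}\eta$. While their clusters
are distinct, they merge with probability at least $c$ per step, since
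$Z_t\le18L^2$. With Lemma~\ref{lem:heavy}, this gives a constant $c_0>0$ such
that
\begin{equation}\label{eq:Er}
 \PP(E_r\mid\text{history up to }t_{r-1})\ge1-e^{-c_0L}.
\end{equation}
If $E_a,\dots,E_b$ all hold, then $D_a,\dots,D_{b-1}$ lie in one cluster of
$G_{t_b}$.

We can now finish the proof of Theorem~\ref{thm:fixed}. Fix a small $\alpha$.
By \eqref{eq:Er}, a given run of $x=\lceil\frac14e^{c_0L}\ln N\rceil$ events
$E_r$ holds with conditional probability at least $cN^{-1/2}$. There are of
order $N/\ln N$ disjoint runs, so whp one of them holds. By
Lemma~\ref{lem:basic}, there is a constant integer $M'$ such that $D_r$ meets
$(t_r-M'T,t_r]$ whenever $r$ is heavy. The run therefore yields a cluster with
at least $(x-1)/M'$ nodes, and we may take $\xi_-\ge e^{c/\alpha}$. \qed

\medskip
Set $c_-=c_0/2$, and enlarge $c_+$ if needed so that $c_+>c_-$. Assume the
hypotheses of Theorem~\ref{thm:phase}(b). By \eqref{eq:Er}, the event
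$\mathcal E$ that $E_r$ holds for all $3\le r\le N/T$ has probability at least
$1-1/N$. Let $B_t$ be the cluster at step $t$ that contains $D_3$, and let $B$
be the corresponding cluster of $G_N$. On $\mathcal E$, the cluster $B_t$
contains $D_{r-1}$ for $t\in(t_r,t_{r+1}]$, $r\ge4$, $t\le N$. Hence
\begin{equation}\label{eq:backbone}
 w_t(B_t)\ge\eta'L\qquad(t_4<t\le N).
\end{equation}

\begin{lemma}\label{lem:unique}
Let $V_K$ be the number of nodes of $G_N$ outside $B$ that lie in clusters of
size greater than $K$. There is $\kappa>0$ such that, for all integers
$d,K\ge1$,
\[
 \EE[V_K;\mathcal E]\le t_4+N(1-\kappa)^d+2^dN/K .
\]
\end{lemma}

\begin{proof}
A \emph{merger} of a node $v$ is a step that joins its cluster to a different
one. Let $v>t_4$. Condition on a history in which $v\notin B_t$ and
$w_t(B_t)\ge\eta'L$, and on step $t$ being a merger of $v$. The other cluster
is chosen in proportion to its weight, so it is $B_t$ with probability at
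least $\kappa=\eta'/6$. Stopping at the first failure of \eqref{eq:backbone},
we find that
\[
 \PP(\mathcal E,\ v\notin B,\ v\text{ has more than $d$ mergers})
 \le(1-\kappa)^d .
\]
The mergers that build a cluster form a binary tree whose leaves are its
nodes. The depth of a leaf is its number of mergers. At most $2^d$ leaves have
depth at most $d$, and at most $N/K$ clusters have size greater than $K$.
\end{proof}

\paragraph{The cluster size distribution.}
We keep the hypotheses of Theorem~\ref{thm:phase}(b) and fix a size $s$.
Constants may now depend on $s$. Put $N_0=\lceil\sqrt{N/\alpha}\,\rceil$, so
that $L\ll N_0\ll N$.

A \emph{dated forest} $F$ is a forest on at most $2s$ nodes of $(N_0,N-N_0]$
whose edges $e=\{i,j\}$ carry distinct dates $u_e\in[\max(i,j),N]$. It
\emph{occurs} if the links of $G_N$ touching its nodes are exactly its edges,
each made at its date. Let $Q_F$ be the law of the following modified process.
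Each edge of $F$ is forced at its date. At every other step the link is drawn,
with the usual weights, among the free pairs that avoid the nodes of $F$.
Lemma~\ref{lem:basic} still applies. Under $Q_F$ the weight $w_t(F)$ of the
nodes of $F$ is deterministic and bounded, and $\sum_tw_t(F)=O(L)$.

\begin{lemma}\label{lem:fluid}
Let $h=\ln3$. Uniformly in $F$ and $t\ge N_0$, we have $\alpha W_t\to2/h$ and
$\alpha^2Z_t\to2/h^2$ in $Q_F$-probability.
\end{lemma}

\begin{proof}
Let $\Delta_t$ be the probability that two independent nodes, drawn in
proportion to $w_i(t)$, are equal, are adjacent, or include a node of $F$. We
first show that $\EE\Delta_t\to0$, uniformly for $t\ge N_0/2$.

A node $i\ge L$ outside $F$ gains a link at step $u$ with probability at most
$C\alpha(1+k_i)q^{u-i}$. The function $\psi(k)=(k+1)(k+2)(k+3)$ satisfies
$\psi(k+1)-\psi(k)=3\psi(k)/(k+1)$. Hence
$\EE\psi(k_i)\le6\prod_{a\ge0}(1+3C\alpha q^a)\le C'$ at all times. Nodes of
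$F$ have bounded degree. Fix an integer $x$. The ordered pairs of equal or
adjacent nodes among the $xL$ youngest have total weight at most
$\sum(1+k_i)w_i^2\le\sum(1+k_i)^3$, whose mean is at most $CxL$. The older
nodes have total weight at most $8Le^{-x/2}$, and $W_t\ge L/e$. So
$\EE\Delta_t\le C(x\alpha+e^{-x/2})$. Let $N\to\infty$ and then $x\to\infty$.
Since $Z_t=\frac12W_t^2(1-O(\Delta_t))$, it remains to treat $W_t$.

For $r\ge1$ put $Y_r(t)=\alpha\sum_{i\le t}(1+k_i)q^{r(t-i)}$, with degrees
taken before step $t$. Then $0\le Y_r\le Y_1=\alpha W_t\le C$. If step $t$
links $i$ and $j$, then
\[
 Y_r(t+1)=\alpha+q^r\bigl[Y_r(t)+\alpha q^{r(t-i)}+\alpha q^{r(t-j)}\bigr].
\]
At an unforced step, the law of the link is within $\Delta_t$ in total
variation of two independent draws. So the increment of $Y_r$ is $O_r(\alpha)$,
and its conditional mean is
\[
 \alpha\bigl[1-rY_r+2Y_{r+1}/Y_1+O_r(\alpha+\Delta_t)\bigr].
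\]

Take any sequence of forests and of times $t_*\ge N_0$. The functions
$\tau\mapsto Y_r(t_*+\lfloor\tau/\alpha\rfloor)$ are jointly tight on compact
intervals, with Lipschitz limits. On such an interval their martingale parts
have variance $O_r(\alpha)$, and the forced steps contribute $O(\alpha)$.
Every subsequential limit therefore satisfies, almost surely and on the whole
real line,
\[
 y_r'=1-ry_r+Hy_{r+1},\qquad H=2/y_1,\qquad0\le y_r\le C,\quad y_1\ge1/e .
\]

We show that this system has only one solution for $y_1$. Let $H_+$ and $H_-$
be the supremum and infimum of $H$. Boundedness gives
\[
 y_r(\tau)=\int_{-\infty}^\tau e^{-r(\tau-\sigma)}
 \bigl(1+H(\sigma)y_{r+1}(\sigma)\bigr)\,d\sigma .
\]
Thus $\sup y_r\le(1+H_+\sup y_{r+1})/r$, and the reverse inequality holds for
the infima with $H_-$. Iterating in $r$, we get
\[
 \frac{e^{H_-}-1}{H_-}\le y_1\le\frac{e^{H_+}-1}{H_+}.
\]
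With $\Psi(x)=2x/(e^x-1)$, this says that $H_+\le\Psi(H_-)$ and
$\Psi(H_+)\le H_-$. Adding, $H_++\Psi(H_+)\le H_-+\Psi(H_-)$. But
$x+\Psi(x)=x\coth(x/2)$ is strictly increasing for $x>0$. Hence $H$ is
constant and $H=\Psi(H)$, which means $e^H=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(b)]
Let $\rho_t$ be the fraction of $Z_t$ carried by free pairs that touch $F$.
Comparing transition probabilities step by step gives the identity
\[
 \PP(F\text{ occurs})=\EE_{Q_F}\Bigl[\,\prod_{e=\{i,j\}}
 \frac{w_i(u_e)w_j(u_e)}{Z_{u_e}}
 \prod_{t\le N,\ t\text{ not a date}}(1-\rho_t)\Bigr].
\]
Here $\rho_t=w_t(F)(W_t+O(1))/Z_t=O(\alpha w_t(F))$. By Lemma~\ref{lem:fluid},
we may replace $1/Z_{u_e}$ by $\alpha^2h^2/2$, and the last product by
$\exp(-\alpha h\sum_{t\le N}w_t(F))$. This changes the integrand by a bounded
factor that tends to $1$ in probability, uniformly in $F$. For a node $i$ of
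degree $d_i$ in $F$,
\[
 \prod_{e\ni i}w_i(u_e)=d_i!\prod_{e\ni i}q^{u_e-i},\qquad
 \alpha\sum_{t\le N}w_i(t)=1+\sum_{e\ni i}q^{u_e-i}+o(1).
\]
Since $e^{-h}=1/3$, we obtain $\PP(F\text{ occurs})=(1+o(1))\pi(F)$ uniformly,
where
\[
 \pi(F)=\prod_{i\in F}\frac{d_i!}{3}\prod_{e=\{i,j\}}\frac{\alpha^2}{2}\,
 g\bigl(\alpha(u_e-i)\bigr)\,g\bigl(\alpha(u_e-j)\bigr),\qquad
 g(a)=he^{-a}\exp(-he^{-a}).
\]

We sum this over dated trees with $s$ nodes. Number the nodes in one of $s!$
ways. The tree is then specified by a labelled tree on $\{1,\dots,s\}$, the
birth time of its first vertex, and the two ages $u_e-i,\,u_e-j\ge0$ for each
edge. Since $\int_0^\infty g=2/3$, summing over these ages gives
$\frac12(\frac23)^2+o(1)=\frac29+o(1)$ per edge. Requiring the nodes and the
dates to be distinct and in range removes a fraction $o(1)$ of the sum,
because $1\ll L\ll N$.

For $s\ge2$ there are $(s-2)!/\prod_i(d_i-1)!$ labelled trees with degrees
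$d_1,\dots,d_s$. Therefore
\[
 \sum_{\text{labelled trees}}\ \prod_id_i!
 =(s-2)!\,[z^{s-2}](1-z)^{-2s}=\frac{(3s-3)!}{(2s-1)!},
\]
and the last expression is also correct for $s=1$. The number $\Gamma$ of
occurring dated trees with $s$ nodes thus has mean
\[
 \EE\Gamma\sim\frac N{s!}\,3^{-s}\Bigl(\frac29\Bigr)^{s-1}
 \frac{(3s-3)!}{(2s-1)!}=Nn(s).
\]
Two distinct trees can both occur only if their nodes and dates are disjoint.
Their union is then a dated forest, on which $\pi$ is multiplicative. Hence
$\EE\Gamma(\Gamma-1)\le(1+o(1))(\EE\Gamma)^2$, and $\Gamma/N\to n(s)$ in
probability.

A cluster of size $s$ not counted by $\Gamma$ either has a node outside
$(N_0,N-N_0]$ or contains a loop. There are at most $2N_0$ of the first kind.
A cluster of size at most $s$ has weight at most $s^2$. As in \eqref{eq:loop},
a step $t\ge L$ closes a loop in such a cluster with probability $O(\alpha)$.
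So the second kind has mean number $O(L+\alpha N)=o(N)$. This proves
\eqref{eq:ns}.

Finally,
\[
 \sum_{s\ge1}s\,n(s)=\frac13\sum_{r\ge0}\frac1{2r+1}\binom{3r}{r}
 \Bigl(\frac2{27}\Bigr)^r .
\]
By Lagrange inversion, the last sum is the smallest positive root of
$z=1+\frac2{27}z^3$. This equation factors as $(z-3)(2z^2+6z-9)=0$, so the
root is $\frac32(\sqrt3-1)$ and $\sum_ss\,n(s)=(\sqrt3-1)/2$. Letting
$N\to\infty$ and then $K\to\infty$, the fraction of nodes in clusters larger
than $K$ tends to $(3-\sqrt3)/2$. By Lemma~\ref{lem:unique} with $K=4^d$ and
$d\to\infty$, all but a vanishing fraction of these nodes belong to $B$.
\end{proof}

For large $s$, $n(s)$ is proportional to $s^{-5/2}2^{-s}$. The fraction
$(3-\sqrt3)/2$ equals the Molloy--Reed value \cite{MR} for a static graph with
degree distribution $\frac13(\frac23)^k$. A similar equivalence with a static
graph is known for preferential attachment on a fixed set of nodes
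\cite{Pittel,JW}.

It remains to treat aging that is negligible on the time scale $N$. At
$\alpha=0$ the master-equation analysis of \cite{DMS} (their Eq.~(12), with
attractiveness $1$) puts the threshold at $(5-2\sqrt6)/2\approx0.05$ links per
step. It therefore predicts a giant cluster at one link per step, contrary to
the reading in \cite{CM}. We confirm this as follows.

\begin{proof}[Proof of Theorem~\ref{thm:phase}(a)]
Let $\alpha N\le\gamma$, and let constants depend on $\gamma$. For $t\le N$
all weights lie between $e^{-\gamma}(1+k_i)$ and $1+k_i$, so $W_t\le3t$ and
$Z_t\ge ct^2$. We ignore integer parts.

Consider the nodes born in $(N/2-\delta N,N/2]$. Each step in this range
touches an isolated one of them with probability at most $C\delta$. Fix
$\delta$ so small that this is at most $1/8$. Then whp at most $\delta N/4$
steps do so, and $G_{N/2}$ has at least $\delta N/2$ isolated nodes. Since
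$G_t$ has $t-1$ links, its number of independent loops is its number of
clusters minus one. So at least $\delta N/5$ steps in $(\delta N/4,N/2]$ close
a loop.

If all clusters at such a step have weight below $\zeta N$, it closes a loop
with probability at most $C\zeta/\delta$, as in \eqref{eq:loop}. For small
$\zeta$, Azuma's inequality shows that whp some cluster reaches weight
$\zeta N$ by step $N/2$. Its weight stays above $e^{-\gamma}\zeta N$ until step
$N$. After step $N/2$, while it has fewer than $N/4$ nodes, its complement has
weight at least $e^{-\gamma}N/4$. It then gains a node with probability at
least $c$ per step, so whp its final size is at least $\varepsilon N$.
\end{proof}

\paragraph{Shortest paths.}
Let $\bar l$ be the mean distance between nodes of the largest cluster. For
every fixed $\alpha>0$, Theorem~\ref{thm:fixed} gives
$\bar l\le S_N=O(\ln N)$ whp. The linear growth of $\bar l$ reported in
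\cite{CM} above $\alpha_c$ therefore cannot persist as $N\to\infty$. It does
hold in the crossover window.

\begin{proposition}
Under the hypothesis of Theorem~\ref{thm:phase}(d), $\bar l=S_N/3+o(N)$ in
probability.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the sum of $|i-j|-1$ over all links of $G_N$. By
\eqref{eq:pair}, $\EE\Lambda=O(qN)=o(N)$. Work on the event that the clusters
are the intervals found above, and let $u<v$ lie in one of them. Their
distance is at least $v-u-\Lambda$. From each of $u$ and $v$, follow backwards
the links made on arrival. The two paths first meet at a node $z\le u$. Every
node of $(z,u]$ is jumped over by one of the paths, so $u-z\le\Lambda$. The
distance is thus at most $(v-z)+(u-z)\le v-u+2\Lambda$. Averaging $v-u$ over
an interval of $S_N$ nodes gives $(S_N+1)/3$.
\end{proof}

\section{Conclusions}

We have shown that the network of \cite{CM} has no giant cluster at any fixed
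positive aging rate. Its largest cluster has size of order $\ln N$, with a
prefactor that diverges as $e^{\Theta(1/\alpha)}$ for weak aging and as
$e^{3\alpha}/6$ for strong aging. In a finite network the giant cluster is
therefore re-entrant. For $1/N\ll\alpha\le c_-/\ln N$ it holds a fraction
$(3-\sqrt3)/2$ of the nodes. It is lost at $\alpha$ of order $1/\ln N$, and
returns as a chain at $\alpha=\frac13\ln N+O(1)$. There the cluster sizes are
Poisson spacings, as in one-dimensional percolation near full occupation. At
$\alpha=5.568$ the length $e^{3\alpha}/6$ is about $3\times10^6$, so networks
of the sizes simulated in \cite{CM} should indeed look connected.

Two points remain open. We locate the weak-aging boundary only up to a
constant factor, and we have not shown that $c_-$ and $c_+$ can be taken
arbitrarily close. Also, our asymptotic crossover does not match the reported
one numerically. For $N=15000$, the condition $6Ne^{-3\alpha}=1$ gives
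$\alpha\approx3.8$, whereas the fit in \cite{CM} gives about $5.4$. We have
run no simulations and cannot account for this difference. Our theorems
concern the attachment rule as stated in \cite{CM}. The strong-aging estimate
given there yields new clusters at relative rate $3e^{-3\alpha}$, which agrees
with the first of the two contributions in Lemma~\ref{lem:block}.

\begin{thebibliography}{99}
\bibitem{AB} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. \textbf{74}, 47
(2002).
\bibitem{DGM} S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Rev. Mod.
Phys. \textbf{80}, 1275 (2008).
\bibitem{ER} P. Erd\H os and A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci.
\textbf{5}, 17 (1960).
\bibitem{MR} M. Molloy and B. Reed, Combin. Probab. Comput. \textbf{7}, 295
(1998).
\bibitem{CHKNS} D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J.
Newman and S. H. Strogatz, Phys. Rev. E \textbf{64}, 041902 (2001).
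\bibitem{Durrett} R. Durrett, Discrete Math. Theor. Comput. Sci. Proc.
\textbf{AC}, 95 (2003).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, Random Struct.
Algorithms \textbf{26}, 1 (2005).
\bibitem{DMS} S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys.
Rev. E \textbf{64}, 066110 (2001); arXiv:cond-mat/0106141.
\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes, Phys. Rev. E \textbf{62},
1842 (2000).
\bibitem{Zhu} H. Zhu, X. Wang and J.-Y. Zhu, Phys. Rev. E \textbf{68}, 056121
(2003).
\bibitem{DKM} S. N. Dorogovtsev, P. L. Krapivsky and J. F. F. Mendes, EPL
\textbf{81}, 30004 (2008).
\bibitem{OS} L. Ostroumova Prokhorenkova and E. Samosvat, \emph{Recency-based
preferential attachment models}, arXiv:1406.4308.
\bibitem{Angel} O. Angel, S. Bhamidi, S. Donderwinkel, N. Maitra and
A. Sakanaveeti, \emph{Evolution of recursive trees with limited memory},
arXiv:2510.18856.
\bibitem{CM} N. Crokidakis and M. Argollo de Menezes, \emph{Emergence of
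clusters in growing networks with aging}, arXiv:0904.1517 (2009).
\bibitem{Schulman} L. S. Schulman, J. Phys. A \textbf{16}, L639 (1983).
\bibitem{BB} I. Benjamini and N. Berger, Random Struct. Algorithms
\textbf{19}, 102 (2001).
\bibitem{Penrose} M. D. Penrose, Ann. Appl. Probab. \textbf{3}, 253 (1993).
\bibitem{BJRspread} B. Bollob\'as, S. Janson and O. Riordan, \emph{Spread-out
percolation in $\mathbb R^d$}, arXiv:math/0508430.
\bibitem{Wormald} N. C. Wormald, Ann. Appl. Probab. \textbf{5}, 1217 (1995).
\bibitem{Pittel} B. Pittel, Adv. Math. \textbf{223}, 619 (2010).
\bibitem{JW} S. Janson and L. Warnke, Ann. Appl. Probab. \textbf{31}, 1523
(2021).
\end{thebibliography}

\end{document}
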